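\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremquote}{Theorem}
\newtheorem*{propositionquote}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cha}{char}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
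\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}

\begin{document}
\title{Which strata of commuting nilpotents are vector bundles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjugacy classes of cyclic $q$-tuples of commuting nilpotent matrices with Hilbert function $T$ form a stratum $Z_T$ of the punctual Hilbert scheme, which retracts onto a projective variety $G_T$ of graded ideals. Iarrobino, and then Haboush and Hyeon, found that this retraction can fail to be a vector bundle when $T=(1,\dots,1)$. We decide the question for every $T$, every $q$ and every characteristic. Outside characteristic two, $Z_T\to G_T$ is a vector bundle exactly when its ideals lie between $\fm^{d+2}$ and $\fm^d$ for some $d$, or $T$ is maximal below some degree $d\ge 2$ and continues $1,1,1,0$. We also list the further cases in characteristic two. A stratum outside these lists is not isomorphic to the total space of any vector bundle over a projective variety, even after taking its product with an affine space.
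\end{abstract}
\maketitle

\section{Introduction}

A tuple of commuting nilpotent matrices with a cyclic vector is determined up to conjugation by the ideal of relations it satisfies. This links nilpotent commuting varieties to punctual Hilbert schemes \cite{Bar}. The latter are stratified by the Hilbert function $T$, and taking initial forms maps each stratum $Z_T$ onto the variety $G_T$ of its graded ideals. In two variables and characteristic zero, Iarrobino \cite{Ia2} proved that $\varpi:Z_T\to G_T$ is a locally trivial bundle of affine spaces with a section. He also discovered that it is not a vector bundle for $T=(1,1,1,1)$ \cite{Ia1}.

Haboush and Hyeon \cite{HH} studied the space $\cM_{q,n}$ of conjugacy classes of regular $q$-tuples of commuting nilpotent $n\times n$ matrices. They identified it with an open subscheme of the punctual Hilbert scheme, which is the stratum $T=(1,\dots,1)$ of length $n$. They showed that over $\bC$ the map $\cM_{q,n}\to\bP^{q-1}$ is a $C^\infty$ vector bundle, and they deduced from Iarrobino's example that it is not an algebraic one for $n\ge4$. In the other direction, Graffeo, Monavari, Moschetti and Ricolfi \cite[\S2]{GMMR} showed that $\varpi$ is a vector bundle when the ideals lie between $\fm^{d+2}$ and $\fm^d$, where $\fm$ is the maximal ideal. These are the \emph{$2$-step ideals} of \cite{GGGL}.

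Our purpose is to extend the theorem of Haboush and Hyeon from the regular stratum to all strata. Let $k$ be an algebraically closed field, let $q\ge2$, and let $T=(t_0,\dots,t_j)$, $t_j\neq0$, be the Hilbert function of an Artinian quotient of $k[[x_1,\dots,x_q]]$. Put $t_i=0$ for $i>j$, and
\[
d=\min\Big\{i : t_i<\binom{q+i-1}{i}\Big\},\qquad e=j-d .
\]

\begin{theoremquote}
The morphism $\varpi:Z_T\to G_T$ is a vector bundle if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $e\le1$;
\item[(b)] $e=2$, $t_d=1$, and either $d\ge2$ or $\cha k=2$;
\item[(c)] $\cha k=2$, $e=3$, $t_{d+1}=1$, $d\ge4$, and at least two of the three conditions ``$q=2$'', ``$t_d=1$'', ``$d$ is even'' are satisfied.
\end{enumerate}
\end{theoremquote}

Case (a) is the known $2$-step case. The first example in (b) with $d\ge 2$ is $T=(1,2,1,1,1)$. For $\cM_{q,n}$ we have $d=1$ and $e=n-2$, so the theorem contains the results of \cite{Ia1} and \cite[\S9]{HH}, and its proof does not use them. It also shows that they require one exception: $\cM_{q,4}$ is a vector bundle in characteristic two.

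Section~\ref{S:strata} introduces charts on $Z_T$. In Section~\ref{S:prelim} we prove that the failure of $\varpi$ to be a vector bundle is a property of the abstract variety $Z_T$. This strengthens the earlier results already for $\cM_{q,n}$.

\begin{propositionquote}
Suppose that $\varpi$ is not a vector bundle. Then no product $Z_T\times\bA^m$ is isomorphic to the total space of a vector bundle over a projective variety. If $k=\bC$, then $G_T$ has no holomorphic tubular neighbourhood in $Z_T$.
\end{propositionquote}

The same section gives a test that can be carried out on rational curves in $G_T$. The class behind it is the classical second order obstruction to linearizing a neighbourhood, cf.\ \cite{Gra}. The main work is to evaluate it without a description of $G_T$, which may be singular and reducible. In Section~\ref{S:pencils} we construct a curve on which it is nonzero whenever $e\ge2$ and $t_{d+1}\ge2$. The strata with $t_{d+1}=1$ are fibred over $\bP^{q-1}$ and are examined in Section~\ref{S:tail}. The exceptional vector bundles are constructed in Section~\ref{S:exceptions}, and Section~\ref{S:main} completes the proof.

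\section{Commuting nilpotents with a given Hilbert function}\label{S:strata}

Varieties are reduced but may be reducible. Let $S=k[x_1,\dots,x_q]$ and $\fm=(x_1,\dots,x_q)$. A cyclic $q$-tuple of commuting nilpotent endomorphisms of $V$ makes $V$ an $S$-module $S/J$, and two tuples are conjugate exactly when they have the same $J$ \cite[\S2]{HH}. The Hilbert function of the tuple is $t_i=\dim\fm^iV/\fm^{i+1}V$. It equals that of $S/\gr J$, where $\gr J$ is spanned by the lowest degree forms of the elements of $J$.

Fix a Hilbert function $T$, with $d,j,e$ as in the introduction. We work in $R=S/\fm^{j+1}$, identify $R_i$ with $S_i$ for $i\le j$, and use the same name for an ideal of $S$ and its image in $R$.

\begin{definition}
$Z_T$ is the locally closed subvariety of the Grassmannian of $R$ consisting of the ideals with Hilbert function $T$. The graded ones form a projective subvariety $G_T$, and $\varpi(J)=\gr J$.
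\end{definition}

We use Macaulay's theorem \cite{Mac} in the following form. If $L_i$ is spanned by the first $\dim S_i-t_i$ monomials of degree $i$ in the lexicographic order with $x_1>\dots>x_q$, then $L=\bigoplus L_i$ is an ideal. In particular,
\begin{equation}\label{E:mac}
t_i\le i\quad\Longrightarrow\quad t_{i+1}\le t_i .
\end{equation}

Let $\cI\subset R\otimes\cO_{G_T}$ be the universal graded ideal and $\cA$ the quotient. Put
\[
\cH=\bigoplus_{w=1}^e\cH_w,\qquad \cH_w=\bigoplus_i\sHom_{\cO}(\cI_i,\cA_{i+w}).
\]
Over an open set $U\subset G_T$ choose a graded $\cO$-linear section $\sigma:\cA\to R\otimes\cO$; only its components of degree $>d$ will matter. An ideal $J$ with $\gr J=I\in U$ is the graph $\{f+\sigma\phi f: f\in I\}$ of a unique $\phi=\phi_\sigma(J)\in\cH|_I$. This embeds $\varpi^{-1}(U)$ as a closed subvariety of $\cH|_U$. If $\sigma'$ is another section and $c=\sigma-\sigma':\cA\to\cI$, then $f+\sigma\phi f=(f+c\phi f)+\sigma'\phi f$. Hence
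\begin{equation}\label{E:trans}
\phi_{\sigma'}=\phi_\sigma(1+c\phi_\sigma)^{-1}=\phi_\sigma-\phi_\sigma c\,\phi_\sigma+\cdots .
\end{equation}

Scaling the variables gives an action of $\Gm$ on $Z_T$, with weight $w$ on $\cH_w$. So $Z_T=\Spec\cB$ for a sheaf of graded algebras $\cB=\bigoplus_{w\ge0}\cB_w$ with $\cB_0=\cO_{G_T}$. The conormal sheaf
\[
\cC=\cB_+/\cB_+^2=\bigoplus_{w=1}^e\cC_w
\]
of $G_T$ is a quotient of $\cH^*$. When it is locally free, its dual $\cN=\bigoplus\cN_w$ is a subbundle of $\cH$. The elements of $\cN|_I$ are tangent to the Hilbert scheme, so they are $R$-linear maps $I\to R/I$.

\begin{definition}
$T$ is \emph{split} if $\cC$ is locally free and there is an isomorphism of graded $\cO_{G_T}$-algebras $\Sym\cC\to\cB$ inducing the identity on $\cC$. Such an isomorphism identifies $Z_T$ with the total space of $\cN$.
\end{definition}

\begin{lemma}[cf.\ {\cite[\S2]{GMMR}}]\label{L:twostep}
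If $e\le1$, then $T$ is split.
\end{lemma}

\begin{proof}
If $e\le0$, then $Z_T=G_T$. If $e=1$, then $\cH=\sHom(\cI_d,\cA_j)$. Every graph is an ideal because $\fm R_j=0$, and \eqref{E:trans} reads $\phi_{\sigma'}=\phi_\sigma$.
\end{proof}

\begin{definition}
An element $\chi\in\cH|_I$ is \emph{integrable} if it is the derivative at $\epsilon=0$ of $\phi_\sigma(J_\epsilon)$ for a family of ideals $J_\epsilon\in\varpi^{-1}(I)$, $\epsilon\in\bA^1$, with $J_0=I$.
\end{definition}

Integrable elements lie in $\cN$ whenever $\cN$ is defined. For instance, if $g$ is a form of degree at least two, then $g\,\partial/\partial x_i$ is integrable by means of the automorphisms $x_i\mapsto x_i+\epsilon g$. Further examples come from families of graded ideals.

\begin{lemma}\label{L:int}
Let $K(s)\subset R$ be a family of graded ideals with constant Hilbert function, for $s$ near $0\in\bA^1$. Put $K=K(0)$, and define $\theta:K\to R/K$ by $\theta(g(0))=g'(0)$ for sections $g(s)\in K(s)$. Let $y$ be a linear form.
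\begin{enumerate}
\item If $K\in G_T$, then $y\theta$ is integrable.
\item Let $e\ge2$, and let $I\in G_T$ satisfy $I_d\subset K_d$, $I_{d+1}=K_{d+1}$ and $I_i\supset K_i$ for $i>d+1$. Then the map $I\to R/I$ that equals $y^{e-1}\theta$ on $I_d\oplus I_{d+1}$ and vanishes in higher degrees is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
The family gives an ideal of $R[[s]]$ with a homogeneous $k[[s]]$-basis $g_\alpha(s)$ such that the $g_\alpha(0)$ form a basis of $K$. Fix $w\ge1$. Its image under the surjection $R[[s]]\to R$, $s\mapsto\epsilon y^w$, is an ideal $J_\epsilon$. Put $\tilde g_\alpha=g_\alpha(\epsilon y^w)$. The element $y^wg_\alpha(s)$ is a $k[[s]]$-combination of basis elements of larger degree. By descending induction on the degree, every $y^{wn}\tilde g_\alpha$ therefore lies in the linear span of the $\tilde g_\beta$. Hence the elements
\[
\tilde g_\alpha=g_\alpha(0)+\epsilon y^wg_\alpha'(0)+\cdots
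\]
form a basis of $J_\epsilon$, and $\gr J_\epsilon=K$. Taking $w=1$ proves (1).

For (2) take $w=e-1$, and choose the basis so that some of the $g_\alpha(0)$ form a basis of $I_d$. The corresponding $\tilde g_\alpha$, together with all those with $\deg g_\alpha>d$, span a subspace between $J_\epsilon\cap\fm^{d+1}$ and $J_\epsilon\cap\fm^d$. This subspace is an ideal. Add $I_{\ge d+2}$ to it. For $\deg g_\alpha\ge d+2$ we have $\tilde g_\alpha=g_\alpha(0)\in I$, since $d+2+w>j$. So the sum has initial ideal $I$, equals $I$ at $\epsilon=0$, and has the required derivative.
\end{proof}

\section{Preliminary results on vector bundle structures}\label{S:prelim}

\begin{proposition}\label{P:equiv}
The following are equivalent.
\begin{enumerate}
\item $T$ is split.
\item $\varpi$ is a vector bundle.
\item For some $m\ge0$, the variety $Z_T\times\bA^m$ is isomorphic to the total space of a vector bundle over a projective variety.
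\end{enumerate}
For $k=\bC$ they are also equivalent to:
\begin{enumerate}
\item[(4)] $G_T$ has a holomorphic tubular neighbourhood in $Z_T$. That is, a neighbourhood of $G_T$ is biholomorphic to a neighbourhood of the zero section of a holomorphic vector bundle on $G_T$, by a map that is the identity on $G_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2) and (4), and (2) implies (3).

We first observe that if $X$ is a projective variety and $g_s$, $s\in\bA^1$, is a family of endomorphisms of $X$ with $g_1=\mathrm{id}$, then $g_0$ is an automorphism. Let $\mathcal L$ be ample. Then $g_0^*\mathcal L$ and $\mathcal L$ have the same degree on every curve, so $g_0$ is finite. It maps each irreducible component into itself, hence onto itself. Thus $\cO_X\to g_{0*}\cO_X$ is injective. The two sheaves have the same Hilbert polynomial, since the Euler characteristic of $g_s^*\mathcal L^n$ does not depend on $s$. So they are equal.

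Assume (3). Put $Y=Z_T\times\bA^m$, with projection $\Pi:Y\to G_T$ and section $i:G_T\to Y$ onto $G_T\times\{0\}$. Let $P:Y\to X$ be the given vector bundle and $o$ its zero section. The scaling actions of $\Gm$ extend to $\bA^1$ and join both $i\Pi$ and $oP$ to the identity of $Y$. By the observation, $(\Pi o)(Pi)$ and $(Pi)(\Pi o)$ are automorphisms. Hence $Pi$ is an isomorphism and $i(G_T)$ is a section of $P$. After a translation it is the zero section.

Let $\cK$ be the ideal of positive weights in $\cB[z_1,\dots,z_m]$, where each $z_i$ has weight one, and let $Y_n=\Spec\cB[z]/\cK^n$. We have shown that each $Y_n$ is isomorphic to the corresponding thickening of the zero section of a vector bundle on $G_T$. Under (4) the same holds with $m=0$, by GAGA. In both cases $\cK/\cK^2=\cC\oplus\cO^m$ is locally free, and $\bigoplus\cK^i/\cK^{i+1}$ is its symmetric algebra. It follows that $\cC$ is locally free and
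\begin{equation}\label{E:gr}
\textstyle\bigoplus_i\cB_+^i/\cB_+^{i+1}=\Sym\cC .
\end{equation}

Fix $n>\max(e,1)$. The projective scheme $Y_n$ carries two actions of $\Gm$: the action $\kappa$ given by the weights, and the action $\kappa'$ given by scalar multiplication in the vector bundle. The automorphisms of $Y_n$ form a group scheme locally of finite type \cite{Gro}. Maximal tori in its reduced identity component are conjugate, so after conjugating $\kappa'$ we may assume that it commutes with $\kappa$. Every automorphism preserves the nilradical $\cK/\cK^n$. Hence $\kappa'$ still fixes $G_T$ pointwise and acts on $\cK^i/\cK^{i+1}$ with weight $i$.

Let $\cD_0,\cD_1\subset\cO_{Y_n}$ be the subsheaves of $\kappa'$-weight $0$ and $1$. They are $\kappa$-stable and map isomorphically onto $\cO_{G_T}$ and $\cK/\cK^2$. So $\kappa$ acts trivially on $\cD_0$, which gives $\cD_0=\cB_0$. Therefore $\cD_1$ defines a graded $\cB_0$-linear section of $\cK/\cK^n\to\cK/\cK^2$. Now $\cK^n$ vanishes in weights $\le e$. Restricting to $\cC$ and setting $z=0$, we obtain a graded section $\cC\to\cB_+$. The induced map $\Sym\cC\to\cB$ is an isomorphism by \eqref{E:gr}, because the $\cB_+$-adic filtration is finite in each weight.
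\end{proof}

Let $u$ be the coordinate on $\bA^1\subset\bP^1$. For a rational section $v$ of a vector bundle on $\bP^1$, we write $v=O(u^n)$ if $u^{-n}v$ is regular at infinity.

Consider a morphism $\gamma:\bP^1\to G_T$, $u\mapsto I(u)$. Over $\bA^1$, let $\phi,\psi$ be sections of $\gamma^*\cH$ with integrable values, $f$ a section of $\gamma^*\cI$, and $F$ a section of $\gamma^*\cA^*$. Suppose that they are $O(u^{n_\phi})$, $O(u^{n_\psi})$, $O(u^{n_f})$ and $O(u^{n_F})$, and put
\[
\nu=n_\phi+n_\psi+n_f+n_F .
\]
Choose one representative of $\phi f$ in $R[u]$, and a second one in $R\otimes k(u)$ that is $O(u^{n_\phi+n_f})$. The first minus the second is a rational section $\delta(\phi f)$ of $\gamma^*\cI$. Define $\delta(\psi f)$ in the same way.

\begin{lemma}\label{L:test}
If $T$ is split, then
\begin{equation}\label{E:test}
F\psi\,\delta(\phi f)+F\phi\,\delta(\psi f)\in k[u]+O(u^\nu).
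\end{equation}
If $\phi=\psi$ and $n_\phi=n_\psi$, then also $F\psi\,\delta(\psi f)\in k[u]+O(u^\nu)$.
\end{lemma}

\begin{proof}
Changing the representatives changes each term by an element of $k[u]+O(u^\nu)$. We may thus take the representatives given by graded sections $\sigma$ over $\bA^1$ and $\sigma'$ near infinity, so that $\delta=c=\sigma-\sigma'$. Identify $Z_T\times_{G_T}\bP^1$ with $\gamma^*\cN$ and expand
\[
\phi_\sigma(\chi)=\chi+Q_\sigma(\chi)+\cdots,
\]
where $Q_\sigma$ is quadratic in $\chi\in\gamma^*\cN$. By \eqref{E:trans} we have $\chi c\chi=Q_\sigma(\chi)-Q_{\sigma'}(\chi)$. Here $Q_\sigma$ is regular on $\bA^1$, and $Q_{\sigma'}$ is regular at infinity. Evaluate this identity at $\psi$, or its polarization at $(\phi,\psi)$, and apply the result to $f$ and $F$.
\end{proof}

In constructing $\gamma$ we shall use two standard facts without comment. A subspace of the generic fibre of a vector bundle on $\bP^1$ extends uniquely to a subbundle, and inclusions between such subspaces persist at every point.

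\section{Pencils of graded ideals}\label{S:pencils}

In this section $e\ge2$. We apply Lemma~\ref{L:test} to pencils with a base point.

\begin{lemma}\label{L:pencil}
Let $p\in k^q$, and let $y$ be a linear form with $y(p)=1$. Let $W\subset S_b$, $b\le d$, be a subspace containing $y^b$. Let $\Omega\subset\bP(W)$ be an open set containing the line spanned by two independent forms $h_0,h_1$, and write $h(u)=h_0+uh_1$. Suppose that we are given:
\begin{enumerate}
\item[(i)] a family of graded ideals $K(h)$, $[h]\in\Omega$, with constant Hilbert function, such that $hy^{d-b}\in K(h)$, $\codim K(h)_d\le t_d$ and $\codim K(h)_{d+1}=t_{d+1}$;
\item[(ii)] a family of ideals $\bigoplus_{d<i\le j}I(u)_i$, $u\in\bA^1$, such that $I(u)_i\subset R_i$ has codimension $t_i$, contains $K(h(u))_i$, and vanishes at $p$.
\end{enumerate}
Then $T$ is not split.
\end{lemma}

\begin{proof}
Put $f=h(u)y^{d-b}=f_0+uf_1$, so that $f=O(u)$. Choose a subbundle $I(u)_d\subset K(h(u))_d$ that contains $f$ and has codimension $t_d$ in $R_d$. This gives $\gamma:\bP^1\to G_T$. Let $F$ be evaluation at $p$ in degree $j$, so that $F=O(1)$.

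For sections $g$ of $\gamma^*\cI$ put $\phi(g)=y\,dg/du$. This is integrable by Lemma~\ref{L:int}(1). It is $O(u^{-2})$, because $d/du$ has a double zero at infinity.

Let $\theta_h$ be the derivative of $K(h+sy^b)$ at $s=0$, and let $\psi=y^{e-1}\theta_{h(u)}$ be the integrable map of Lemma~\ref{L:int}(2). Since $u\theta_{h(u)}=\theta_{h(u)/u}$, we have $\psi=O(u^{-1})$. Thus $\nu=-2$.

Every section $g$ of $\gamma^*\cI_{j-1}$ vanishes at $p$ for all $u$, so $F\phi=0$. The class $\phi f$ has the representatives $yf_1$ and $-u^{-1}yf_0$, so $\delta(\phi f)=u^{-1}yf$. Finally $\theta_{h(u)}(yf)=y^{d+1}$, so $\psi(yf)=y^j$. The left side of \eqref{E:test} is therefore $u^{-1}$, which is not in $k[u]+O(u^{-2})$.
\end{proof}

The pencils below are obtained by moving a linear factor in a monomial ideal, in the spirit of Hartshorne's fans \cite{Har}.

\begin{proposition}\label{P:general}
If $e\ge2$ and $t_{d+1}\ge2$, then $T$ is not split.
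\end{proposition}

\begin{proof}
In each case $y$ will be a variable, and $p$ will be the point where $y=1$ and the other variables vanish.

Suppose first that $t:=t_{d+1}\le d+1$. By \eqref{E:mac} we have $t_d\ge t\ge t_{d+2}\ge\dots\ge t_j$. Write $x=x_{q-1}$, $y=x_q$ and $\fz=(x_1,\dots,x_{q-2})$.

\emph{Case 1: $t\le d+1$ and $d\ge2$.} Put $b=\min(t,d)\ge2$, $W=k[x,y]_b$, $\Omega=\bP(W)$ and $h(u)=x^{b-1}(x-uy)$. Define
\[
K(h)=\begin{cases}\fz+(h)&\text{if }t\le d,\\ (\fz+(h))\cap(x_2,\dots,x_q)&\text{if }t=d+1.\end{cases}
\]
In the second case $\dim S_d>t_d\ge d+1$, which forces $q\ge3$. In both cases $K(h)$ contains $h$ and has codimension $t$ in each degree $d,\dots,j$. For $d<i\le j$ let $I(u)_i$ be the degree $i$ part of
\begin{equation}\label{E:chain}
K(h(u))\ \text{ if }t_i=t,\qquad \fz+(h(u))\ \text{ if }t_i=b,\qquad \fz+(x^{t_i})\ \text{ if }t_i<b .
\end{equation}
These ideals increase with $i$ and vanish at $p$, so Lemma~\ref{L:pencil} applies.

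\emph{Case 2: $t=2$ and $d=1$.} Here $q>t_1\ge2$. Put $h(u)=x(x-uy)$ and $I(u)_1=\langle x_1,\dots,x_{q-t_1}\rangle$. Define $I(u)_i$ for $i\ge2$ by the last two expressions in \eqref{E:chain}, with $b=2$. We use Lemma~\ref{L:test} directly, with $f=x_1$ and with $F$ the evaluation at $p$ in degree $j$.

Let $\phi=xy\,\partial/\partial x_1=u^{-1}x^2\,\partial/\partial x_1$. Let $\psi$ send $h(u)$ to $y^j$ and vanish on $\fz_2$ and in all degrees other than two. It is integrable, since replacing $h(u)$ by $h(u)+\epsilon y^j$ in a basis of $I(u)$ adapted to this description again gives an ideal. Both maps are $O(u^{-1})$, so $\nu=-2$. We have $\psi f=0$ and $\delta(\phi f)=xy-u^{-1}x^2=-u^{-1}h(u)$. The left side of \eqref{E:test} is $-u^{-1}$, and $T$ is not split.

Now suppose that $t_{d+1}\ge d+2$. For $d\le i\le j$ let $r(i)$ be the least $r$ with $L_i\subset(x_1,\dots,x_r)$. This is a nondecreasing function of $i$, and $L_i$ contains $(x_1,\dots,x_{r(i)-1})_i$ and $x_{r(i)}^i$, but not $x_q^i$. Put $r=r(d+1)$. Since $t_{d+1}\ge\dim k[x_{q-1},x_q]_{d+1}$, we have $r\le q-2$.

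\emph{Case 3: $r=1$.} Let $y=x_q$, $W=S_1$, $\Omega=\bP(W)$ and $h(u)=x_1+ux_2$. Let $\tau$ exchange $x_1$ and $x_q$, and put $K(h)=h\cdot\tau(L:x_1)$. Condition (i) holds because $x_1^d\in L$ and $L_d,L_{d+1}\subset(x_1)$. Let $\alpha_u$ be the substitution $x_1\mapsto h(u)$, and put
\[
I(u)_i=K(h(u))_i\ \text{ if }r(i)=1,\qquad I(u)_i=\alpha_uL_i\ \text{ if }r(i)>1 .
\]
The spaces of the first kind lie in $(h(u))$, and those of the second kind contain $(h(u))_i$. All vanish at $p$, since $q\ge3$. So (ii) holds.

\emph{Case 4: $2\le r\le q-2$.} Write $L_{d+1}=(x_1,\dots,x_{r-1})_{d+1}\oplus x_rE$ with $E\subset k[x_r,\dots,x_q]_d$. Let $\mathfrak e$ be the ideal generated by the monomials of $x_rE$ with $x_q$ set equal to $1$. Put
\begin{gather*}
y=x_{q-1},\qquad W=\langle x_{r-1},x_q,y\rangle,\qquad \Omega=\bP(W)\setminus\{[y]\},\\
h(u)=x_{r-1}+ux_q,\qquad K(h)=(x_1,\dots,x_{r-2},h)+\mathfrak e .
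\end{gather*}
Each $K(h)$ is the image of $K=K(x_{r-1})$ under a linear automorphism fixing all variables other than $x_{r-1}$ and $x_q$. So the Hilbert function is constant. The set of monomials of $E$ is closed under replacing a factor $x_q$ by any of $x_r,\dots,x_{q-1}$. Hence $K_{d+1}=L_{d+1}$. As $K$ is generated in degrees $\le d+1$, we get $K_i\subset L_i$ for $i>d$. As $x_q$ is a nonzerodivisor on $S/K$, we get $L_d\subset K_d$. This proves (i).

Let $\alpha_u$ be the substitution $x_{r-1}\mapsto h(u)$, let $\tau$ exchange $x_{q-1}$ and $x_q$, and put
\[
I(u)_i=\alpha_uL_i\ \text{ if }r(i)=r,\qquad I(u)_i=\alpha_u\tau L_i\ \text{ if }r(i)>r .
\]
The ideal $\alpha_u(x_1,\dots,x_r)$ contains $K(h(u))$ and the spaces of the first kind. Its degree $i$ part lies in $I(u)_i$ when $r(i)>r$. All these spaces vanish at $p$. So (ii) holds.
\end{proof}

\section{The strata fibred over $\bP^{q-1}$}\label{S:tail}

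In this section and the next, $e\ge2$ and $t_{d+1}=1$. Then $t_i=1$ for $d<i\le j$.

Let $I\in G_T$. The linear forms annihilating $(R/I)_{d+1}$ form a hyperplane, which generates the ideal $\fp$ of a point of $\bP^{q-1}$. We have $\fp_i\subset I_i$ for $i\ge d+2$, with equality by dimension. Since $\fp$ is prime in $S$, it follows that $I_{d+1}=\fp_{d+1}$ and $I_d\subset\fp_d$. Thus $G_T$ is the Grassmann bundle over $\bP^{q-1}$ of subspaces $I_d\subset\fp_d$ that have codimension $t_d$ in $R_d$.

\begin{lemma}\label{L:coord}
Choose linear coordinates with $\fp=(x_1,\dots,x_{q-1})$ and $y=x_q$. The ideals in $\varpi^{-1}(I)$ correspond bijectively to the data
\[
\beta_1,\dots,\beta_{q-1}\in\langle y^2,\dots,y^{e-1}\rangle,\qquad \lambda\in(\fp_{d+1}/\fp_1I_d)^*,\qquad \mu\in I_d^* .
\]
The ideal is $\alpha_\beta(J_{\lambda,\mu})$, where $\alpha_\beta(x_i)=x_i+\beta_i$, $\alpha_\beta(y)=y$, and $J_{\lambda,\mu}$ is spanned by
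\[
\fp_{\ge d+2},\qquad g+\lambda(g)y^j\ \ (g\in\fp_{d+1}),\qquad f+\lambda(yf)y^{j-1}+\mu(f)y^j\ \ (f\in I_d).
\]
\end{lemma}

\begin{proof}
Multiplication by $x_i$ and by $y$ preserves $J_{\lambda,\mu}$, so it is an ideal.

Conversely let $\gr J=I$. The module $\fm^{d+1}/(J\cap\fm^{d+1})$ has basis $y^{d+1},\dots,y^j$. So there are unique $\beta_i$ as above with $(x_i+\beta_i)y^{d+1}\in J$. Replace $J$ by $\alpha_\beta^{-1}J$. Then $\fp$ annihilates this module, so $\fp_{\ge d+2}\subset J$.

For $g\in\fp_{d+1}$ there is a unique $P\in y^{d+2}k[y]\subset R$ with $g+P\in J$. Multiplying by $y$ gives $yP=0$, so $P=\lambda(g)y^j$. For $f\in I_d$ there is a unique $P\in y^{d+1}k[y]$ with $f+P\in J$. Multiplying by $y$ gives $yP=\lambda(yf)y^j$, and multiplying by $x_i$ gives $\lambda(x_if)=0$.
\end{proof}

In particular, the map $\psi_\lambda$ of weight $e-1$ given by
\[
\psi_\lambda(g)=\lambda(g)y^j\quad(g\in I_{d+1}),\qquad \psi_\lambda(f)=\lambda(yf)y^{j-1}\quad(f\in I_d)
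\]
is integrable.

In the same coordinates, the points of $\cM_{q,e+2}$ over $\fp$ are the ideals $\fc=(x_i+\beta_i)_{i<q}+\fm^{e+2}$ with $\beta_i\in\langle y^2,\dots,y^{e+1}\rangle$ \cite[\S5]{HH}. There is a $\Gm$-equivariant morphism over $G_T$,
\begin{equation}\label{E:iota}
\iota:\cM_{q,e+2}\times_{\bP^{q-1}}G_T\to Z_T,\qquad \iota(\fc,I)=\{g\in\fc\,\fm^{d-1}: g_d\in I_d\}=\alpha_\beta(I),
\end{equation}
where $g_d$ is the component of degree $d$.

Our test curves will lie over a line. Put
\[
x=x_{q-1},\quad y=x_q,\quad \fz=(x_1,\dots,x_{q-2}),\quad \ell=x-uy,\quad \fp(u)=\fz+(\ell).
\]
A subbundle $I(u)_d\subset\fp(u)_d$ of the right rank determines $\gamma:\bP^1\to G_T$. For $i>d$, let $F_i$ be the functional on $\gamma^*\cA_i$ with $F_i(y^i)=1$. Since $y^i\equiv u^{-i}x^i$, we have $F_i=O(u^i)$. We shall always take
\begin{equation}\label{E:delta}
\delta(y^i)=y^i-u^{-i}x^i=-\ell\sum_{a=0}^{i-1}u^{-a-1}x^ay^{i-1-a}.
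\end{equation}

\begin{proposition}\label{P:width}
Let $T$ be split. If $\cha k\ne2$, then $e=2$ and $d\ge2$. If $\cha k=2$, then either $e=2$, or $e=3$ and $d\ge4$.
\end{proposition}

\begin{proof}
The ideals containing $\fz$ form a copy of $\cM_{2,e+2}$ in $\cM_{q,e+2}$. Its two charts consist of the truncated curves
\[
x=uy+b_1y^2+\dots+b_ey^{e+1}\qquad\text{and}\qquad y=u^{-1}x+b_1'x^2+\dots+b_e'x^{e+1}.
\]
Inversion of power series gives
\[
b_1=-u^3b_1',\qquad b_2=-u^4b_2'+2u^5b_1'^{\,2},\qquad b_3=-u^5b_3'+5u^6b_1'b_2'-5u^7b_1'^{\,3}.
\]
For $\Phi\in k[u,b]$ write $\Phi=O(u^n)$ if $u^{-n}\Phi\in k[u^{-1},b']$. For any $P,Q\in k[u]$ we have:
\begin{enumerate}
\item[(A)] If $\cha k\ne2$ and $b_2+Pb_1^2=O(u^n)$, then $n\ge5$.
\item[(B)] If $\cha k=2$, $a\in\{0,1\}$ and $u^ab_3+Pb_1b_2+Qb_1^3=O(u^n)$, then $n\ge7+a$.
\end{enumerate}
Indeed, in (A) the coefficient of $b_1'^{\,2}$ is $2u^5+u^6P$, and in (B) the coefficient of $b_1'^{\,3}$ is $u^{7+a}+u^9Q$.

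For any $\gamma$ as above, $\iota$ and the splitting give an equivariant map $\cM_{2,e+2}\to\gamma^*\cN$. Its derivative in the direction $b_w$ is $\chi_w=-y^{w+1}\partial/\partial x$. So a section $\rho=O(u^n)$ of $\gamma^*\cN_w^*$ over $\bA^1$ yields a polynomial $\Phi=O(u^n)$ of weight $w$, in which $b_w$ has coefficient $\rho(\chi_w)$.

Let $w<e$. Choose $\gamma$ with $x^d-u^dy^d\in I(u)_d$. Every $\chi\in\gamma^*\cN_w$ is $R$-linear, so it annihilates $\ell(x^d-u^dy^d)$. Therefore the functional
\[
\rho(\chi)=-F_{d+w+1}\chi(\ell y^d)=-u^{-d}F_{d+w+1}\chi(\ell x^d)
\]
is regular on $\bA^1$, is $O(u^{w+2})$, and satisfies $\rho(\chi_w)=1$. For $w=2$ this contradicts (A) when $\cha k\neq 2$, and for $w=3$ it contradicts (B) when $\cha k=2$. This proves the bounds on $e$.

Let $w=e$ and $0\le a<d$. Choose $\gamma$ with $f=\ell x^ay^{d-1-a}\in I(u)_d$. Then $\rho(\chi)=-F_j\chi(f)$ is $O(u^{d+e+1})$ and $\rho(\chi_e)=u^a$. If $\cha k\ne2$, then (A) gives $d\ge2$. If $\cha k=2$ and $e=3$, then (B) with $a=0$ gives $d\ge3$, and (B) with $a=1$ then gives $d\ge4$.
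\end{proof}

\begin{proposition}\label{P:td}
If $T$ is split and $t_d\ge2$, then $q=2$, $e\ge3$, and $j+1=0$ in $k$.
\end{proposition}

\begin{proof}
Given $\lambda_0,\dots,\lambda_d\in k[u]$ of degree at most $n$, define $\lambda$ on $\fp(u)_{d+1}$ by
\[
\lambda(\fz_{d+1})=0,\qquad \lambda(\ell x^ay^{d-a})=\lambda_a .
\]
The space $\{f\in\fp(u)_d:\lambda(\ell f)=0\}$ has codimension at most $2\le t_d$ in $R_d$. So we can choose $I(u)_d$ inside it and containing any prescribed element $f$. Then $\lambda(\fp_1I_d)=0$, and $\psi=\psi_\lambda$ is defined. We have $\psi=O(u^{n-1-j})$. In degree $d+1$ this follows from $\psi(u^{-1}\ell x^ay^{d-a})=\lambda_au^{-1-j}x^j$, and in degree $d$ it then follows from $x\psi(g)=\psi(xg)$. Put $F=F_j$. By \eqref{E:delta},
\begin{equation}\label{E:lam}
F\psi\,\delta(y^{d+1})=-\sum_a\lambda_au^{-a-1}.
\end{equation}

Suppose that $q\ge3$. Take $\lambda_0=1$, the other $\lambda_a=0$, $f=x_1y^{d-1}$ and $\phi=y^2\partial/\partial x_1=O(u^{-2})$. Then $\nu=-3$, $\psi f=0$ and $\phi f=y^{d+1}$. The left side of \eqref{E:test} is $-u^{-1}$, a contradiction.

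So $q=2$, and $d\ge t_d\ge2$. Take $\lambda_0=1$, $\lambda_1=\lambda_2=u$, the other $\lambda_a=0$, and $f=\ell y^{d-1}=O(u)$. Then $\lambda(\ell f)=\lambda_1-u\lambda_0=0$, $\psi=O(u^{-j})$ and $\psi f=y^{j-1}$. The expression \eqref{E:lam} equals $-2u^{-1}-u^{-2}$. If $e=2$, this contradicts the second assertion of Lemma~\ref{L:test}, where $\nu=1-j\le-3$. So $e\ge3$.

Finally take $\phi=y^2\partial/\partial x$. It sends $\ell m$ to $y^2m$, so $u^3\phi$ sends $u^{-1}\ell m$ to $x^2m$. Hence $\phi=O(u^{-3})$ and $\nu=-2$. We have $\phi f=y^{d+1}$, and \eqref{E:delta} gives
\begin{equation}\label{E:phi}
F\phi\,\delta(y^{j-1})=-(j-1)u^{-1}.
\end{equation}
The left side of \eqref{E:test} is thus $-(j+1)u^{-1}-u^{-2}$. So $j+1=0$ in $k$.
\end{proof}

\section{The exceptional vector bundles}\label{S:exceptions}

Assume in addition that $q=2$ or $t_d=1$. Then $\dim\fp_1I_d$ is constant on $G_T$. The correspondence of Lemma~\ref{L:coord} is regular in both directions over the open set where $y\notin\fp$, because $\beta,\lambda,\mu$ are read off from the graph coordinates of $J$ and $\alpha_\beta^{-1}J$. So $\cB$ is locally a polynomial algebra. The coefficients of $\beta$ have weights $1,\dots,e-2$, while $\lambda$ has weight $e-1$ and $\mu$ has weight $e$. In particular $\cN_e=\cH_e=\sHom(\cI_d,\cA_j)$. Moreover $T$ is split if and only if every surjection $\cB_w\to\cC_w$ has a section. This is automatic for $w=1$.

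Let $\cB'$ and $\cC'$ be the analogues of $\cB$ and $\cC$ for the source of \eqref{E:iota}. The map $\iota^*:\cC_w\to\cC'_w$ is an isomorphism for $w\le e-2$. If $t_d=1$ it is also one for $w=e-1$, since the $x_iy^d$ then form a basis of $\fp_{d+1}/\fp_1I_d$.

\begin{lemma}\label{L:lift}
Let $w\le e-1$, or let $w=e$ and $t_d=1$. Then $\cB_w\to\cC_w$ has a section if and only if $\iota^*:\cC_w\to\cC'_w$ lifts to $\cB'_w$.
\end{lemma}

\begin{proof}
The map $\iota^*$ identifies the subalgebras of $\cB$ and $\cB'$ generated in weights below $w$. So it identifies the kernels of $\cB_w\to\cC_w$ and $\cB'_w\to\cC'_w$. Hence $\cB_w=\cB'_w\times_{\cC'_w}\cC_w$.
\end{proof}

For $t_d=1$ we make this explicit through the familiar description of curvilinear ideals by jets of curves; see \cite{Ber}. A jet $v_1z+\dots+v_{e+1}z^{e+1}$, with $v_i\in k^q$ and $v_1\ne0$, defines a surjection $S\to k[z]/(z^{e+2})$. Taking its kernel makes the space of jets a principal bundle over $\cM_{q,e+2}$ for the group of reparametrizations. Local sections are obtained by using a coordinate as the parameter. The substitution $z\mapsto z+a_1z^2+a_2z^3+a_3z^4$ acts by
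\begin{equation}\label{E:rep}
\begin{gathered}
v_2\mapsto v_2+a_1v_1,\qquad v_3\mapsto v_3+2a_1v_2+a_2v_1,\\
v_4\mapsto v_4+3a_1v_3+(a_1^2+2a_2)v_2+a_3v_1 .
\end{gathered}
\end{equation}
For $f\in S_d$, let $f'(v)$ be the derivative of $f$ at $v_1$ in the direction $v$. Note that $f'(v_1)=d\cdot f(v_1)$.

A lift as in Lemma~\ref{L:lift} with $w=e$ is a weight $e$ section, over $\cM_{q,e+2}$, of the pullback of $\cN_e=\sHom(\cI_d,\cO(j))$, whose linear part is the derivative of $\iota$. For $e\le3$ this is, up to sign, the same as a regular function $\Phi_f(v_1,\dots,v_{e+1})$, defined and linear for those $f\in S_d$ with $f(v_1)=0$, such that:
\begin{enumerate}
\item[(J1)] $\Phi$ is invariant under \eqref{E:rep};
\item[(J2)] $\Phi$ is homogeneous of degree $j$ when $v_i$ has degree $i$, and of weight $e$ when $v_i$ has weight $i-1$;
\item[(J3)] $\Phi_f(v_1,0,\dots,0,v_{e+1})=f'(v_{e+1})$.
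\end{enumerate}
To write such functions down, factor each monomial $f$ of degree $d$ as a product $l_1\cdots l_d$ of variables in a fixed order. For $P\subset\{1,\dots,d\}$ and $h\ne i$ put
\[
[P]=\prod_{m\in P}l_m(v_2)\prod_{m\notin P}l_m(v_1),\qquad [h;i]=l_h(v_2)\,l_i(v_3)\prod_{m\ne h,i}l_m(v_1).
\]
Extend these linearly in $f$. Then $[\emptyset]=f(v_1)$ and $\sum_i[\{i\}]=f'(v_2)$. The substitution \eqref{E:rep} sends $[P]$ to $\sum_{P'\subset P}a_1^{|P|-|P'|}[P']$.

\begin{proposition}\label{P:b}
Let $e=2$ and $t_d=1$. If $d\ge2$ or $\cha k=2$, then $T$ is split.
\end{proposition}

\begin{proof}
When $f(v_1)=0$, the substitution \eqref{E:rep} adds $2a_1f'(v_2)$ to $f'(v_3)$. In characteristic two take $\Phi_f=f'(v_3)$. For $d\ge2$ take
\[
\Phi_f=f'(v_3)-\sum_{i\in\mathbb Z/d}[\{i,i+1\}].
\]
Each index occurs twice in the sum, so the sum also increases by $2a_1f'(v_2)$. This gives (J1), and (J2) and (J3) are clear.
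\end{proof}

For the rest of the section let $\cha k=2$ and $e=3$. By Proposition~\ref{P:b} with $d=1$, the Hilbert function of $\cM_{q,4}$ is split. The truncation $\cM_{q,5}\to\cM_{q,4}$ identifies the functions of weight at most two, so $\cB'_2\to\cC'_2$ has a section. By Lemma~\ref{L:lift}, so does $\cB_2\to\cC_2$. Only weight three remains.

\begin{proposition}\label{P:c1}
Let $\cha k=2$, $e=3$, $t_d=1$ and $d\ge4$. If $d$ is even, then $T$ is split. If $d$ is odd and $q\ge3$, then $T$ is not split.
\end{proposition}

\begin{proof}
When $f(v_1)=0$, the substitution \eqref{E:rep} adds $a_1f'(v_3)+a_1^2f'(v_2)$ to $f'(v_4)$. Let $d$ be even, and put
\[
B=[3;1]+[3;2]+\sum_{i=3}^d[1;i],\qquad C=\sum_{i=4}^d\ \sum_{\substack{P\subset\{1,2,3,i\}\\|P|=3}}[P].
\]
In $B$ every index occurs once in the second position and an even number of times in the first. So \eqref{E:rep} adds $a_1f'(v_3)$ to $B$. In a set with four elements, each pair lies in two triples and each element lies in three. So \eqref{E:rep} adds $a_1^2\sum_{m\in\{1,2,3,i\}}[\{m\}]$ to the inner sum of $C$. Since $d-3$ is odd, it adds $a_1^2f'(v_2)$ to $C$. Hence $\Phi_f=f'(v_4)+B+C$ satisfies (J1)--(J3).

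Conversely, let $q\ge3$ and let $\Phi$ satisfy (J1)--(J3). It is a polynomial in $v_2,v_3,v_4$ whose coefficients are sections of $\cI_d^*$ over $k^q\setminus\{0\}$. There we have the exact sequence $0\to\cO\to S_d^*\otimes\cO\to\cI_d^*\to0$, and $H^1(k^q\setminus\{0\},\cO)=0$. So $\Phi$ extends to a polynomial in all the $v_i$ that is linear in $f\in S_d$, and we may preserve (J2). Thus
\[
\Phi_f=A_f(v_4)+B_f(v_2,v_3)+C_f(v_2),
\]
where $A_f$ is linear, $C_f$ is cubic, and $B_f$ is bilinear with coefficients of degree $d-2$ in $v_1$. Conditions (J1) and (J3) give
\[
B_f(v_2,v_1)=0,\qquad B_f(v_1,v_3)=f'(v_3)\qquad\text{whenever }f(v_1)=0 .
\]
In each equation the difference of the two sides is therefore $f(v_1)$ times a polynomial. It has degree $d-1$ in $v_1$, so it is zero for all $f$. Then $d\cdot f(v_1)=f'(v_1)=B_f(v_1,v_1)=0$ for all $f$, and $d$ is even.
\end{proof}

\begin{proposition}\label{P:c2}
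Let $\cha k=2$, $e=3$, $q=2$ and $d\ge4$. If $t_d=1$ or $d$ is even, then $T$ is split.
\end{proposition}

\begin{proof}
Writing $I_d=\ell E$ with $E\subset S_{d-1}$ identifies $G_T$ with the product of $\bP^1$ and a Grassmannian. Let $\cE$ be the tautological subbundle of the latter. Then $\cN_1=\cO(3)\boxtimes\cO$ and $\cN_3=\cO(d+4)\boxtimes\cE^*$.

The obstruction to splitting $\cB_3/\Sym^3\cC_1\to\cC_3$ lies in $H^1(\cC_1\otimes\cC_2\otimes\cN_3)$. If $t_d=1$, then $G_T=\bP^1$ and $\cN_2=\cO(4)$, so this group is $H^1(\cO(d-3))^{\oplus d}=0$.

In general, cover $G_T$ by the open sets $u\ne\infty$ and $u\ne0$, with the sections $\sigma,\sigma'$ given by the powers of $y$ and of $x$. Since $\cN_3=\cH_3$, the weight three components of $\phi_\sigma$ and $\phi_{\sigma'}$ are local splittings. By \eqref{E:trans}, the obstruction is represented by the cocycle
\[
(\phi,\psi,f)\longmapsto\psi c\phi f+\phi c\psi f\qquad(\phi\in\cN_1,\ \psi\in\cN_2,\ f\in\cI_d).
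\]
Take $\phi=y^2\partial/\partial x$, $\psi=\psi_\lambda$ and $f=\ell m$ with $m\in E$. The map $\cN_1\otimes\cI_d\to\cA_{d+1}$ has regular lifts to $R_{d+1}$ on the two open sets, sending $\phi\otimes f$ to $y^2m$ and to $u^{-2}x^2m$. Up to a coboundary we may therefore replace $c\phi f$ by
\[
(y^2-u^{-2}x^2)m=-2u^{-1}yf-u^{-2}\ell f .
\]
Using $\lambda(\ell f)=0$ and \eqref{E:phi}, we find that the cocycle becomes $-(j+1)u^{-1}\lambda(yf)y^j$. This is zero when $d$ is even, since $j+1=d+4$.

In both cases the remaining obstruction lies in
\[
H^1(\Sym^3\cC_1\otimes\cN_3)=H^1(\cO(d-5)\boxtimes\cE^*).
\]
This vanishes by the K\"unneth formula, because $d-5\ge-1$ and $H^1(\cE^*)=0$ by Kempf's vanishing theorem \cite{Kem}.
\end{proof}

\section{$Z_T\to G_T$ is a vector bundle only in the listed cases}\label{S:main}

\begin{theorem}\label{T:main}
The morphism $\varpi:Z_T\to G_T$ is a vector bundle if and only if $T$ satisfies one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of the introduction. Otherwise no product $Z_T\times\bA^m$ is isomorphic to the total space of a vector bundle over a projective variety, and for $k=\bC$ the subvariety $G_T$ has no holomorphic tubular neighbourhood in $Z_T$.
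\end{theorem}

\begin{proof}
By Proposition~\ref{P:equiv} it suffices to determine the split $T$. Case (a) is split by Lemma~\ref{L:twostep}. Case (b) is split by Proposition~\ref{P:b}, since $t_d=1$ implies $t_{d+1}=1$ by \eqref{E:mac}. Case (c) is split by Propositions~\ref{P:c1} and~\ref{P:c2}.

Conversely, let $T$ be split with $e\ge2$. Then $t_{d+1}=1$ by Proposition~\ref{P:general}. If $e=2$, then $t_d=1$ by Proposition~\ref{P:td}, and Proposition~\ref{P:width} gives (b). If $e>2$, then Proposition~\ref{P:width} gives $\cha k=2$, $e=3$ and $d\ge4$. If moreover $t_d\ge2$, then $q=2$ and $d$ is even by Proposition~\ref{P:td}. If instead $t_d=1$, then $q=2$ or $d$ is even by Proposition~\ref{P:c1}. In both cases (c) holds.
\end{proof}

Taking $T=(1,\dots,1)$ gives the exact form of the theorem of \cite[\S9]{HH}.

\begin{corollary}
Let $q,n\ge2$. Then $\cM_{q,n}\to\bP^{q-1}$ is a vector bundle if and only if $n\le3$, or $n=4$ and $\cha k=2$. In all other cases no product $\cM_{q,n}\times\bA^m$ is isomorphic to the total space of a vector bundle over a projective variety.
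\end{corollary}

The contrast between the smooth and the algebraic categories found in \cite{HH} extends to the other strata of commuting pairs.

\begin{corollary}
Let $q=2$ and $k=\bC$. For every $T$, the affine space bundle $Z_T\to G_T$ is $C^\infty$-isomorphic to a vector bundle. It is an algebraic, or a holomorphic, vector bundle if and only if $j\le d+1$ or $T=(1,2,\dots,d,1,1,1)$ with $d\ge2$.
\end{corollary}

\begin{proof}
By \cite{Ia2}, $G_T$ is smooth and $\varpi$ is a locally trivial bundle of affine spaces. So $\cC$ is locally free, \eqref{E:gr} holds, and the maps $\cB_w\to\cC_w$ are surjections of vector bundles. A partition of unity provides $C^\infty$ sections of them. These induce isomorphisms $\Sym\cC\to\cB$ on the fibres that vary smoothly, and hence a diffeomorphism $Z_T\to\cN$ over $G_T$. The second assertion follows from Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
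The strata also carry natural scheme structures, which need not be reduced. A vector bundle remains one after passing to reduced schemes. So outside (a)--(c), the map $\varpi$ is not a vector bundle for those structures either.
\end{remark}

\begin{thebibliography}{GMMR}

\bibitem[Bar]{Bar} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups \textbf{6} (2001), 3--8.

\bibitem[Ber]{Ber} G. B\'erczi, \emph{Tautological integrals on curvilinear Hilbert schemes}, Geom. Topol. \textbf{21} (2017), 2897--2944.

\bibitem[GGGL]{GGGL} F. Giovenzana, L. Giovenzana, M. Graffeo and P. Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, arXiv:2507.02789.

\bibitem[GMMR]{GMMR} M. Graffeo, S. Monavari, R. Moschetti and A. T. Ricolfi, \emph{The motive of the Hilbert scheme of points in all dimensions}, arXiv:2406.14321.

\bibitem[Gra]{Gra} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

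\bibitem[Gro]{Gro} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp. 221 (1960/61).

\bibitem[HH]{HH} W. J. Haboush and D. Hyeon, \emph{Conjugacy classes of commuting nilpotents}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4293--4311. Section numbers refer to arXiv:1606.09625.

\bibitem[Har]{Har} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[Ia1]{Ia1} A. Iarrobino, \emph{An algebraic fibre bundle over $\mathbf P_1$ that is not a vector bundle}, Topology \textbf{12} (1973), 229--232.

\bibitem[Ia2]{Ia2} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. \textbf{10} (1977), no. 188.

\bibitem[Kem]{Kem} G. Kempf, \emph{Linear systems on homogeneous spaces}, Ann. of Math. \textbf{103} (1976), 557--591.

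\bibitem[Mac]{Mac} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. \textbf{26} (1927), 531--555.

\end{thebibliography}
\end{document}
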